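# Fans as paths: short proofs of the pseudo-multifan and lollipop theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Chen, Jing and Shan proved one theorem on pseudo-multifans and two on lollipops as tools for the Core Conjecture of Hilton and Zhao. We give short, self-contained proofs of all three. We delete the centre of the fan and record the colours missing at its neighbours as a multigraph on the set of colours. Every argument then rests on one fact: two marked vertices of this multigraph can never be separated. The same method gives a short proof of the Core Conjecture itself for $\Delta\ge4$.

## 1. Introduction

Let $G$ be a finite simple graph with maximum degree $\Delta\ge 3$. A *colouring* is a proper edge colouring with colours $1,\dots,\Delta$. A vertex *misses* the colours that appear on none of its edges. A *$(c,d)$-chain* is a component of the spanning subgraph formed by the edges coloured $c$ or $d$. To *swap* a chain is to exchange $c$ and $d$ on it.

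The *core* of $G$ is the subgraph induced by the vertices of degree $\Delta$. An *HZ-graph* is a connected graph that has no colouring and whose core has maximum degree at most 2. Hilton and Zhao [7] proved:

> **(HZ)** An HZ-graph has minimum degree $\Delta-1$ and a 2-regular core, and deleting any edge makes it colourable.

So every vertex $r$ of degree $\Delta$ in an HZ-graph satisfies the following hypothesis, which is all that Sections 2–4 use.

> **Standing hypothesis.** $G$ has no colouring, and $N(r)=S\cup\{u,v\}$, where $u$ and $v$ have degree $\Delta$ and $S$ consists of $\Delta-2$ vertices of degree $\Delta-1$.

### The theorems

Let $s_1\in S$, and let $\varphi$ be a colouring of $G-rs_1$ in which $r$ misses 1. We recall the terminology of [1].

- A *multifan* $F$ consists of $r$ and distinct vertices $s_1,\dots,s_p\in S$, with the edges $rs_i$, such that each $\varphi(rs_i)$ with $i\geq2$ is missing at an earlier $s_h$. It is *maximum* if no multifan at $r$, under any colouring, is larger.
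- A colouring of $G-rs_1$ is *$(F,\varphi)$-stable* if it agrees with $\varphi$ on the edges of $F$ and has the same missing colours at the vertices of $F$.
- A vertex set is *elementary* if no two of its vertices miss a common colour.
- A *rotation* is an elementary cyclic sequence $w_1,\dots,w_q$ in $S$ such that each $w_{i-1}$ misses $\varphi(rw_i)$.

The hypothesis of the first theorem says exactly that $S\cup\{r\}$ forms a *pseudo-multifan*.

**Theorem A** ([1, Theorem 2.5]). *Let $F$ be a maximum multifan, and let $S\cup\{r\}$ be elementary under every $(F,\varphi)$-stable colouring. For $c\ne1$, let $y_c$ be the vertex of $S$ that misses $c$, and let $z_c$ be the neighbour of $r$ with $\varphi(rz_c)=c$. Let $\delta$ be a colour missing at a vertex of $S\setminus V(F)$.*

*(a) $S\setminus V(F)$ can be partitioned into rotations.*

*(b) $y_\delta$ and $r$ lie on the same $(1,\delta)$-chain.*

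*(c) If $y_\gamma\in V(F)$, then the $(\gamma,\delta)$-chain from $y_\gamma$ passes through $z_\gamma$, then through $r$, and ends at $y_\delta$.*

*(d) If $y_\gamma\notin V(F)$ and $\gamma\neq\delta$, then the $(\gamma,\delta)$-chain from $y_\gamma$ ends at $y_\delta$. The $(\gamma,\delta)$-chain through $r$ is either this path or an even cycle.*

Each $y_c$ exists because the vertices of $S\cup\{r\}$ miss $\Delta$ colours in total.

**Theorem B** ([1, Theorems 2.6 and 2.8]). *Let $s_1,\dots,s_\alpha\in S$ be distinct. Suppose that $s_1$ misses $2$ and $\Delta$, that $\varphi(rs_i)=i$ and $s_i$ misses $i+1$ for $2\le i\le\alpha$, and that $\varphi(ru)=\alpha+1$. Let $x\notin\{r,s_1,\dots,s_\alpha\}$ be a neighbour of $u$ that misses $\alpha+1$.*

*(i) If $\varphi(ux)=\Delta$, then $u$ is adjacent to neither $s_1$ nor $s_\alpha$.*

*(ii) If $\varphi(ux)=\mu\in\{2,\dots,\alpha\}$, then $u$ is adjacent to neither $s_{\mu-1}$ nor $s_\mu$.*

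In the language of [1], $s_1,\dots,s_\alpha$ is the 2-inducing part of the typical multifan of a lollipop. We assume nothing about the rest of that multifan. Part (i) implies Theorem 2.6 of [1], which restricts the colours of $us_1$ and $us_\alpha$ if these edges exist, and also its Corollary 2.7. Part (ii) implies Theorem 2.8 of [1].

**Theorem C** ([2]). *Every HZ-graph with $\Delta\ge4$ is overfull, that is, $|E(G)|>\Delta\lfloor |V(G)|/2\rfloor$.*

### Previous work

Theorem C is the case $\Delta\geq 4$ of the Core Conjecture [8]. Cariolaro and Cariolaro [4] settled the case $\Delta=3$, which we do not reprove. Cranston and Rabern [5] settled $\Delta=4$.

To my knowledge, the only earlier proofs of Theorems A–C for general $\Delta$ are those of Cao, Chen, Jing and Shan [1, 2], first posted as [3]. Their proof of the lollipop theorems uses two multifan lemmas, a five-part lemma on lollipops, and a lemma producing "stable" and "near stable" rotations. Each of the two theorems then has its own nested case analysis. Theorem C takes a second paper.

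### What is new

The contribution is the proofs. We work only with colourings of $G-r$. All shifts of a fan or a rotation then become the same colouring. A fan becomes a path and a rotation becomes a cycle.

Theorem A reduces to pairing up four chain ends. The two lollipop theorems become one statement with one proof, which needs no shifts, no swaps of partial chains, and no stable or near stable rotations. Sections 2–4 prove Theorems A and B without quoting any result, not even Vizing's fan lemma. Section 5 deduces Theorem C, quoting only (HZ).

Recolouring $G-r$ in order to extend the colouring to $r$ goes back to Ehrenfeucht, Faber and Kierstead [6]. Our Lemma 1 could also be derived from Rabern's generalization of Hall's theorem [9]. Lemma 4(b) is the counterpart of [1, Lemma 5.1(d),(e)], and the two-edge recolouring $\rho$ of Section 4 appears in [1] as part of longer operations.

## 2. The colour graph

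From now on, colourings, chains and missing colours refer to $G-r$ unless we say otherwise. Each $s\in S$ misses two colours, and $u$ and $v$ miss one each.

The *colour graph* $H$ of a colouring $\psi$ is the multigraph whose vertices are the $\Delta$ colours, and in which each $s\in S$ is an edge joining its two missing colours. We place a *token* for $u$ on the colour that $u$ misses, and likewise for $v$.

An *end at $c$* is a pair $(w,c)$ where $w\in N(r)$ misses $c$. So an end is half of an edge of $H$, or a token. We call it simply $w$ when $c$ is clear.

Each end at $c$ or $d$ starts a $(c,d)$-chain that is a path. Two ends are *linked* if they belong to the same chain. (If $w$ misses both colours, its chain is a single vertex, which links its two ends.) A swap moves the ends of the chain, at most two, from $c$ to $d$ or from $d$ to $c$. It changes nothing else in $H$.

An end is *idle* if its edge is a bridge of $H$, and the part of $H$ beyond this bridge contains no token and none of the colours used in the recolourings at hand. Moving an idle end just carries that part along. It has no effect on whether the tokens are connected.

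The *excess* of a subgraph of $H$ is its number of edges and tokens minus its number of colours. The whole of $H$ has excess 0. A component has negative excess only if it is a *bare tree*, meaning a tree without tokens.

To colour the edges at $r$, we must choose distinct missing colours for the neighbours of $r$. This can be done within any connected subgraph of excess 0, which is either a tree with one token or a unicyclic graph with none. Orient its edges away from the token, or around and away from the cycle. Then give each edge its head and each token its own colour.

**Lemma 1.** *In every colouring, the two tokens lie in the same component of $H$.*

*Proof.* Take a counterexample with as few bare trees as possible. If all components had excess 0, we could colour $G$. So there is a bare tree $T$ and a component $D$ of positive excess. Note that $D$ has at most one token.

Let the degree of a colour be its number of ends. Repeatedly delete colours of degree 1 from $D$. This leaves a connected subgraph $D'$ with the same excess and minimum degree at least 2. Since $D'$ has positive excess and at most one token, its degree sum exceeds $2|V(D')|$. So some colour $d$ has at least three ends in $D'$.

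Pick $c\in T$ and swap the $(c,d)$-chain at one of these ends. This splits the vertex $d$ of $D'$ into $c$ and $d$, each with at least one end. The split graph has at most one colour of degree 1 and none of degree 0. Hence each of its components contains a cycle or a token.

Every colour of $T\cup D$ is still connected to $c$ or $d$, so no bare tree remains on these colours. The other components are unchanged, and the tokens are still separated. This contradicts minimality. ∎

Call a colouring *tight* if $H$ has exactly two tree components and one of them, $K$, contains the tokens. The colours of the other tree are *free*. All remaining components are unicyclic, because $H$ has $\Delta$ vertices and $\Delta-2$ edges.

The *spine* is the path in $K$ between the tokens:
$$(u)\quad a_0\ \overset{t_1}{\text{———}}\ a_1\ \overset{t_2}{\text{———}}\ \cdots\ \overset{t_k}{\text{———}}\ a_k\quad(v),\qquad k\ge0 .$$
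Put $t_0=u$ and $t_{k+1}=v$, so that $t_i$ and $t_{i+1}$ are the two spine ends at $a_i$.

The *frame* is the union of the spine and the cycles of $H$. A colour $c$ that is neither free nor on the frame has a unique nearest frame colour $d$. We say that $c$ *hangs at $d$ via $w$*, where $w$ is the first edge of the path from $d$ to $c$.

**Lemma 2.** *Let $\psi$ be tight and let $f$ be a free colour.*

*(a) Let $c\notin K$. Then either $t_i$ and $t_{i+1}$ are $(a_i,c)$-linked, or $c$ lies on a cycle and they are linked to the two ends of this cycle at $c$.*

*(b) Let $d$ be a frame colour. Swapping an $(f,d)$-chain that does not link the two frame ends at $d$ gives a tight colouring with the same spine, in which $f$ is still free.*

*(c) If $c$ hangs at $a_m$ and $i\ne m$, then $t_i$ and $t_{i+1}$ are $(a_i,c)$-linked.*

*(d) If a neighbour $x\ne t_1$ of $u$ misses $a_0$, then $\psi(ux)\in K$.*

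If $c$ hangs at $d$ via $w$, then by (b), swapping the $(f,d)$-chain at $w$ makes $c$ free. We call this *detaching* $c$.

*Proof.* (a) All ends at $a_i$ and $c$ are idle, except $t_i$, $t_{i+1}$ and the two cycle ends at $c$, if these exist. If $t_i$ and $t_{i+1}$ are not linked, swapping the chain at either one breaks the spine. By Lemma 1, the same swap must move a cycle end.

(b) If the chain has no frame end, the swap only moves subtrees between $d$ and $f$. Otherwise $d$ lies on a cycle, by (a). The swap opens this cycle and merges its component with the free tree into a single tree.

(c) Detach $c$ and apply (a). Detaching uses the colours $f$ and $a_m$, so it does not change the $(a_i,c)$-chains.

(d) The edge $ux$ is a whole $(a_0,\psi(ux))$-chain. If $\psi(ux)\notin K$, this contradicts (a) for $i=0$. ∎

The next lemma translates fans into this language.

**Lemma 3.** *Let $s\in S$. A colouring extends to $G-rs$ if and only if it is tight and $s$ lies on its spine. Under any such extension, the largest multifan has vertex set $\{r,t_1,\dots,t_k\}$.*

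*Proof.* Let $\varphi$ be an extension, in which $r$ misses $f$. It matches the tokens and the edges of $H-s$ bijectively with the colours other than $f$. So a component has excess 1 if it contains $s$ but not $f$, excess $-1$ if it contains $f$ but not $s$, and excess 0 otherwise.

The component $K$ containing both tokens has excess at least 1. Hence it is a tree containing $s$, the component of $f$ is a second tree, and all other components are unicyclic. Both parts of $K-s$ have excess 0, so each contains one token. Thus $s$ lies on the spine.

For the converse, orient the two parts of $K-s$ and the unicyclic components as above, and orient the free tree away from any root.

Finally, let $s=t_h$. Working inwards from the tokens, an extension must have $\varphi(rt_i)=a_i$ for $i<h$ and $\varphi(rt_i)=a_{i-1}$ for $i>h$. So a multifan grows from $t_h$ along the spine in both directions, and reaches exactly $t_1,\dots,t_k$. ∎

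## 3. Proof of Theorem A

Let $\psi$ be the restriction of $\varphi$ to $G-r$. The colour 1 has no ends, and every other colour $c$ has exactly two, namely $y_c$ and $z_c$. So $H$ consists of the isolated colour 1, the spine, and disjoint cycles. By Lemma 3, the edges of the spine are the vertices of $F-r$. The cycles are rotations, which proves (a). Note that $\delta$ lies on a cycle.

We claim:

> (∗) For every $c\neq\delta$, each of the two ends at $\delta$ is $(\delta,c)$-linked to another end.

Suppose that the chain at $y_\delta$ ends outside $N(r)$. Then it is also a chain of $\varphi$, and swapping it gives an $(F,\varphi)$-stable colouring. In this colouring, $c$ is missing both at $y_\delta$ and at another vertex of $S\cup\{r\}$, contrary to the hypothesis. For $z_\delta$, first recolour each edge $rw$ of its rotation with the colour that $w$ misses under $\varphi$. This is $(F,\varphi)$-stable, keeps $\psi$, and exchanges $y_\delta$ with $z_\delta$. So (∗) holds.

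The chains of $\varphi$ arise from those of $\psi$ by restoring the edges $rz_c$.

(b) By (∗), $y_\delta$ and $z_\delta$ are $(1,\delta)$-linked. Restore $z_\delta r$.

(c) Here $\gamma$ lies on the spine. If the second alternative of Lemma 2(a) held for $\gamma$ and $\delta$, one swap would splice the cycle through $\delta$ into the spine. The result would be tight, and Lemma 3 would give a multifan larger than $F$. So $y_\gamma$ is linked to $z_\gamma$, and by (∗), $y_\delta$ is linked to $z_\delta$. Restoring the two edges at $r$ gives the path $y_\gamma\cdots z_\gamma\,r\,z_\delta\cdots y_\delta$.

(d) By (∗) for both $\gamma$ and $\delta$, the four ends at these colours form two linked pairs. If $z_\gamma$ is linked to $z_\delta$, we get an even cycle through $r$ and a path from $y_\gamma$ to $y_\delta$. Otherwise we get a single path from $y_\gamma$ through $r$ to $y_\delta$. ∎

## 4. Proof of Theorem B

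A *lollipop* is a pair $(\psi,x)$ such that $\psi$ is tight, $x\ne t_1$ is a neighbour of $u$ that misses $a_0$, and $\psi(ux)$ lies on the spine. We always write
$$a=a_0,\qquad b=a_j=\psi(ux),\qquad 1\le j\le k .$$
The edge $ux$ is a whole $(a,b)$-chain. If $x\in S$, then $x$ is an edge of $H$ at $a$ and off the spine. If $x\notin S$, then $x$ has no end, and remarks about its end should be ignored.

**Lemma 4.** *In a lollipop:*

*(a) $t_1$ and $t_j$ are $(a,b)$-linked;*

*(b) for $l>j$, the $(a,a_l)$-chains link $u$ to $t_1$, and $t_l$ to $t_{l+1}$.*

*Proof.* For any $l\ge2$, each of $t_1$ and $t_l$ is $(a,a_l)$-linked to another of the four ends $u,t_1,t_l,t_{l+1}$. Otherwise, swapping its chain would close $t_1,\dots,t_l$ into a cycle and separate the tokens.

(a) This is trivial if $j=1$. If $j\geq2$, the chain at $u$ is $ux$, and $t_1$ and $t_j$ cannot both be linked to $t_{j+1}$. So they are linked to each other.

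(b) Swap $ux$. The result is tight, its spine starts at $b$, and $a$ hangs at $b$. By Lemma 2(c), an $(a,a_l)$-chain $P$ now links $t_l$ to $t_{l+1}$. It avoids $t_1$, which misses $a$.

The swap only added the edge $ux$ to the $(a,a_l)$-subgraph. So under $\psi$, the end $t_1$ is linked to neither $t_l$ nor $t_{l+1}$, and hence it is linked to $u$. Therefore $P$ avoids $u$ and is also a chain of $\psi$. ∎

**Theorem 5.** *In a lollipop, $u$ is adjacent to none of $t_1$, $t_j$, $t_{j+1}$.*

*Proof.* Swapping the chain of Lemma 4(a) gives a lollipop in which the order of $t_1,\dots,t_j$ is reversed. So it suffices to consider $t\in\{t_j,t_{j+1}\}$. Both of these miss $b$.

Suppose that $ut$ is an edge, of colour $\tau$. Then $\tau\notin\{a,b\}$. Fix a free colour $f$. We consider where $\tau$ lies in $H$.

**Case 1: $\tau\notin K$.** Apply Lemma 2(a) to $a$ and $\tau$. If $u$ is linked to $t_1$, swap their chain. Otherwise $u$ and $t_1$ are linked to the two cycle ends at $\tau$, and we swap the chain at $x$, whose ends are idle.

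Either way, $a$ and $\tau$ remain in different components. The ends $u$ and $t_1$ lie at one of these two colours. The other, $\sigma$, is the colour of $ut$ and is missing at $x$. So $xut$ is a whole $(b,\sigma)$-chain. Swapping it moves the end $t$ from $b$ to $\sigma$ and separates the tokens, contrary to Lemma 1.

**Case 2: $\tau$ hangs at $a_m$ with $m\ge1$.** Detach $\tau$. The edge $ut$ keeps its colour, and $x$ still misses $a$. By Lemma 2(d), $ux$ has not received the colour $f$, so it keeps $b$. This is a lollipop in Case 1.

From now on, $\tau$ lies on the spine or hangs at $a$. Let $\rho$ be obtained from $\psi$ by recolouring $ux$ with $a$ and $ut$ with $b$. This moves three ends:
$$u:\ a\to\tau,\qquad t:\ b\to\tau,\qquad x:\ a\to b .$$

**Case 3: $t=t_{j+1}$, and $\tau=a_l$ with $l>j$.** By Lemma 4(b), the $(a,\tau)$-chain of $\psi$ at $x$ avoids $u$ and has only idle ends. Swap it, and then swap the chain $xut$. This moves the end $t$ from $b$ to $\tau$ and separates the tokens.

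**Case 4: $t=t_{j+1}$, and $\tau$ hangs at $a$ or equals $a_l$ with $l<j$.** Then $\rho$ is tight, $f$ is still free, and the spine starts at $\tau$ with the ends $u$ and $t$. By Lemma 2(a), they are $(\tau,f)$-linked. Their chain together with $ut$ is a $(\tau,f)$-cycle of $\psi$. Swapping this cycle in $\psi$ leaves $H$ unchanged and gives a lollipop in Case 1.

**Case 5: $t=t_j$.** By Lemma 1 for $\rho$, either $\tau$ hangs via $x$ under $\psi$, or $\tau=a_l$ with $l>j$. In both situations $\rho$ is tight, and under $\rho$ the colour $a$ hangs at $\tau$ via $t_j$. By Lemma 4(a), $\rho$ has the $(a,b)$-chain
$$Q=x\,u\,t_j\cdots t_1 .$$

In the first situation, the spine ends of $\rho$ at $b$ are $x$ and $t_{j+1}$. By Lemma 2(c) they are $(a,b)$-linked. But $Q$ ends at $t_1$, a contradiction.

In the second situation, the spine ends of $\rho$ at $\tau$ are $u$ and $t_{l+1}$. Swap the $(\tau,f)$-chain that links them, and swap $Q$. The result is tight. Its spine starts at $f$, the edges $t_1,\dots,t_l$ form a cycle through $b$, and $a$ is free. Also, $x$ misses $a$ and $ux$ has colour $b$. Now swap the $(a,f)$-chain at $x$, as Lemma 2(b) allows. Then $x$ and $u$ both miss $f$, while $b\notin K$. This contradicts Lemma 2(d). ∎

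*Proof of Theorem B.* By Lemma 3, the restriction $\psi$ of $\varphi$ is tight and $s_1$ lies on its spine. The edges $s_\alpha,\dots,s_1$ form a path in $K$ starting at the token of $u$. So they are $t_1,\dots,t_\alpha$, and
$$(a_0,\dots,a_\alpha)=(\alpha+1,\alpha,\dots,2,\Delta).$$
Thus $(\psi,x)$ is a lollipop. In (i) we have $t_1=s_\alpha$ and $t_j=s_1$. In (ii) we have $t_j=s_\mu$ and $t_{j+1}=s_{\mu-1}$. Apply Theorem 5. ∎

This completes the proofs of the main theorems of [1].

## 5. Proof of Theorem C

Call a vertex *outer* if it has degree $\Delta-1$ in $G$ and is not in $S$. An outer vertex misses exactly one colour. The next lemma produces lollipops.

**Lemma 6.** *Let $\psi$ be tight.*

*(a) Let $x$ be an outer vertex, or an edge of $H$ off the frame. Then $x$ misses $a_0$ in some tight colouring with the same spine.*

*(b) Let $x\ne t_1$ be a neighbour of $u$ that misses $a_0$. Then either $(\psi,x)$ is a lollipop, or swapping $ux$ gives a lollipop whose spine properly contains that of $\psi$.*

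*Proof.* Let $f$ be a free colour.

(a) Choose a colour $c$ missing at $x$, off the frame if $x\in S$. If $c$ lies on the frame, swap the $(f,c)$-chain at $x$. If $c$ hangs, detach it. Now $x$ misses a free colour $c'$. Swap the $(c',a_0)$-chain at $x$. Lemma 2(b) applies to each of these swaps.

(b) By Lemma 2(d), the colour $c=\psi(ux)$ lies in $K$. Swapping $ux$ moves the ends $u$ and $x$ from $a_0$ to $c$. So by Lemma 1, $c$ does not hang via $x$, and the new colouring is tight.

Suppose that $c$ hangs at $a_m$ via $w$, with $m\ge1$. By Lemma 2(a), $t_{m+1}$ is $(a_m,f)$-linked to $t_m$ before the swap and to $w$ after it. But the swap does not change these chains. Hence $c$ lies on the spine or hangs at $a_0$, which gives the two alternatives. ∎

Now let $G$ be an HZ-graph with $\Delta\ge4$. For a vertex $w$ of degree $\Delta$, let $S_w$ be its set of $\Delta-2$ neighbours of degree $\Delta-1$. Fix $r$ of degree $\Delta$, so that $S=S_r$. By (HZ) and Lemma 3, every $s\in S$ lies on the spine of some tight colouring.

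**Step 1. Adjacent vertices of degree $\Delta$ have the same set $S_w$.**

It suffices to show that $X=S_u\setminus S$ is empty. Note that $|X|=|S\setminus S_u|$.

*Suppose that $X=\{x\}$.* Since $|S|\ge2$, there is a vertex $s\in S\cap S_u$. By Lemma 6, some lollipop has $s$ on its spine. By Theorem 5, $u$ is adjacent to none of $t_1,t_j,t_{j+1}$. Since $u$ has only one non-neighbour in $S$, we get $j=k=1$. Then $s=t_1$, a contradiction.

*Suppose that $|X|\ge2$.* By Lemma 6 there are lollipops $(\psi,x)$ with $x\in X$. Choose one with $k$ maximum and, subject to that, $j$ minimum. Let $y\in X\setminus\{x\}$, and let $c$ be the colour that $y$ misses.

We may assume that $c$ equals $a$, is free, or hangs at $a$. Otherwise the first swap in the proof of Lemma 6(a) makes $y$ miss a free colour without using $a$. It preserves the lollipop, as in Case 2 of Theorem 5.

If $c\ne a$, the swaps of Lemma 6(a) that make $y$ miss $a$ each use $a$ and a free colour, and none of them is the chain linking $u$ to $t_1$. So they keep the colour of $uy$. Lemma 6(b) and the choice of $k$ and $j$ now give
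$$\psi(uy)=a_l\quad\text{for some } l>j .$$
We return to $\psi$. By Lemma 4(b), $uy$ is not a whole $(a,a_l)$-chain, so $c\ne a$.

By Lemma 2(a) or (c), a $(b,c)$-chain links $t_j$ to $t_{j+1}$. It contains $ux$, since otherwise swapping it and then $ux$ would leave the token of $u$ at $b$ with only idle ends. So the $(b,c)$-chain at $y$ avoids $u$. Swap it. Now $y$ misses $b$, and the $(a,a_l)$-chains are unchanged.

Swap the $(a,a_l)$-chain that links $t_l$ to $t_{l+1}$, given by Lemma 4(b). Then recolour $ux$ with $a$ and $uy$ with $b$. The token of $u$ is now at $a_l$, where all other ends are idle. This contradicts Lemma 1.

**Step 2. In every tight colouring, all edges of $H$ lie on the frame.**

Otherwise, let $x$ be an edge off the frame. It is adjacent to $u$ by Step 1, so Lemma 6 gives a lollipop. Its edge $t_1\in S$ is also adjacent to $u$, contrary to Theorem 5.

Consequently, in a tight colouring there is a single free colour. It has no ends, and every other colour has exactly two.

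**Step 3. In a tight colouring, no chain has one endpoint outer and the other in $N(r)$.**

Swapping such a chain would move a single end, and so leave a colour with only one end. By Step 2, it is enough to check that the new colouring is tight.

If the end belongs to a cycle, that cycle opens into a path, which then closes on itself or attaches to another component. If the end belongs to the spine, Lemma 1 forces the colours of $K$ to stay connected, so $K$ is still a tree. In both cases the colouring is tight.

**Step 4. No outer vertex $y$ is within distance 2 of a vertex $s\in S$.**

Take a tight colouring, in which $s$ misses $p$ and $q$. By Step 3, swapping a chain with endpoint $y$ never changes $H$. Use such a swap, if necessary, to make $y$ miss $p$. If $y$ is adjacent to $s$, the chain $sy$ contradicts Step 3.

Otherwise let $swy$ be a path. Here $w\ne r$, because $y$ is outer. Swap the chain that starts with $yw$ and uses $p$, so that $yw$ gets the colour $p$. Then make $y$ miss $q$, by a swap that does not use $p$.

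Let $\tau\notin\{p,q\}$ be the current colour of $sw$. Swap the $(q,\tau)$-chain at $y$, which avoids $s$ by Step 3. Now $swy$ is a whole $(p,\tau)$-chain, contrary to Step 3.

**Conclusion.** Let $W$ be the set of vertices $w$ of degree $\Delta$ with $S_w=S$. By Step 1, all neighbours of $W$ lie in $W\cup S$. By Step 4, so do all neighbours of $S$. Since $G$ is connected, $V(G)=W\cup S$.

The free colour of a tight colouring is therefore missing at no vertex of $G-r$, so $n=|V(G)|$ is odd. Finally,
$$|E(G)|=\frac{n\Delta-(\Delta-2)}2=\Delta\,\frac{n-1}2+1,$$
so $G$ is overfull. ∎
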